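\documentclass[reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ee}{\epsilon}
\newcommand{\pp}{\partial}
\newcommand{\TT}{\mathbb T}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Geostrophic Adjustment Model With Weak Dissipation]
{Sharp Local Well-posedness and Large Global Solutions for the Primitive Geostrophic Adjustment Model With Weak Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the primitive equations without horizontal viscosity, with linear friction in the momentum equations and in the hydrostatic balance. For the reduced $3D$ model, Cao, Lin and Titi proved local well-posedness when the data and their horizontal derivative lie in $H^1$, and global well-posedness when these norms are small. We prove local well-posedness in $H^1$, and norm inflation in $H^s$ for every $0<s<1$. We then show that the solution with an arbitrary $H^1$ datum is global if any one of the Coriolis parameter, the vertical friction and the vertical viscosity is large enough. The result on fast rotation also holds for the full $3D$ system with no viscosity at all, for arbitrary data in $H^s$, $s>5/2$.
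\end{abstract}

\maketitle

\section{Introduction}

Geostrophic adjustment is the process by which a rotating flow loses its fast oscillations and approaches a balance between the Coriolis force and the pressure gradient. We study it in the following hydrostatic model with linear friction:
\begin{align}
&V_t+V\cdot\nabla_hV+wV_z+\ee_1V+f_0V^\perp+\nabla_hp-\nu V_{zz}=0,\label{E1}\\
&\ee_2w+p_z+T=0,\label{E2}\\
&\nabla_h\cdot V+w_z=0,\label{E3}\\
&T_t+V\cdot\nabla_hT+wT_z-\kappa\Delta T=0.\label{E4}
\end{align}
Here $V=(u,v)$ and $w$ are the horizontal and vertical velocities, $T$ is the temperature, $p$ is the pressure, $V^\perp=(-v,u)$ and $\nabla_h=(\pp_x,\pp_y)$. The constant $f_0\in\mathbb R$ is the Coriolis parameter, $\nu$ is the vertical viscosity, $\kappa$ is the diffusivity, and $\ee_1,\ee_2$ are friction coefficients. All unknowns have period $1$ in each space variable, $V,p$ are even in $z$, and $w,T$ are odd in $z$. This encodes the conditions $(V_z,w,T)=0$ on the walls of the channel $0<z<\frac12$. The \emph{reduced $3D$ model} is the case where nothing depends on $y$.

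The analysis of the viscous primitive equations began with Lions, Temam and Wang \cite{LTW}. Strong solutions are global with full viscosity \cite{CT}, and also with only horizontal viscosity and diffusivity \cite{CLiT}. In two dimensions, Lin and Tan \cite{LT} recently showed that horizontal dissipation of any order in $(1,2]$ suffices. With neither horizontal dissipation nor friction the situation is different. The inviscid equations are ill-posed in Sobolev spaces \cite{Re,HN} and form singularities \cite{CINT,Wo}, and both phenomena survive rotation \cite{ILT}. Fast rotation is known to prolong the lifespan of suitably prepared analytic solutions; see Ghoul, Ibrahim, Lin and Titi \cite{GILT} for $\nu=0$ and Lin, Liu and Titi \cite{LLT} for $\nu>0$.

Cao, Lin and Titi \cite{CLT} observed that the term $\ee_2w$, borrowed from planetary geostrophic models \cite{SV,Sa}, restores a Sobolev theory. They treated the reduced model with $\nu,\kappa,\ee_1,\ee_2>0$ and data $\Phi_0=(u_0,v_0,T_0)$ such that $\Phi_0,\pp_x\Phi_0\in H^1$. They obtained a unique local solution, depending continuously on the data in $L^2$, which is global if $\|\Phi_0\|_{H^1}+\|\pp_x\Phi_0\|_{H^1}$ is small. The introduction of \cite{ILT} adds, without proof, that the inviscid damped equations are also locally well-posed for smoother data. We know of no global result for general large data.

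We work in two settings, with data in $H^\sigma$:
\begin{itemize}
\item[(I)] the reduced model, with $\nu,\kappa,\ee_2>0$, $\ee_1\ge0$ and $\sigma=1$;
\item[(II)] $\ee_2>0$ and $\nu,\kappa,\ee_1\ge0$, with $\sigma>\frac52$ for the full system, or $\sigma>2$ for the reduced model.
\end{itemize}
Our results are the following.
\begin{enumerate}
\item In setting (I) the model is locally well-posed in $H^1$, with continuous dependence in $H^1$ (Theorem \ref{T-local}). The exponent is sharp: there is norm inflation in $H^s$ for all $0<s<1$ (Theorem \ref{T-ill}).
\item In setting (I) the solution is global under either of two explicit conditions, which involve no derivative of $v_0$ or $T_0$ and allow $\ee_1=0$ (Theorem \ref{T-global}). Every $H^1$ datum satisfies the first one when $\ee_2$ or $\nu$ is large.
\item In both settings, if $\ee_1,\kappa>0$, every datum has a global solution when $|f_0|$ is large (Theorem \ref{T-rot}). The data need not be small, analytic or well prepared, and the positive dissipation coefficients may be as small as one likes. The full $3D$ system with $\nu=0$ is included.
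\end{enumerate}
Theorem \ref{T-local} also covers setting (II). In view of the remark in \cite{ILT} we do not claim that part as new; we prove it because we need estimates that are uniform in $f_0$.

We do not settle whether all solutions are global when all the parameters are fixed. The obstacle is already present for $f_0=\ee_1=0$ and $v=T=0$. The reduced equations are then invariant under $u\mapsto u(\ell^2x,\ell z,\ell^2t)$. On the plane this multiplies $\|u_z\|_{L^2}^2$, the strongest quantity that we control a priori, by $\ell^{-1}$. The energy of the $3D$ Navier--Stokes equations is supercritical by the same amount.

Section 2 collects notation and inequalities. Section 3 contains the local theory. Sections 4 and 5 prove the two global theorems, and Section 6 proves the ill-posedness below $H^1$.

\section{Preliminaries}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$ on the relevant torus. With $\Lambda=(1-\Delta)^{1/2}$, we set $\|f\|_r=\|\Lambda^rf\|$ and $(f,g)_r=(\Lambda^rf,\Lambda^rg)$. Fourier coefficients are denoted by $\hat f(k,n)$, where $k$ is the horizontal and $n$ the vertical integer wave number. Let $S_j$ be the projection onto $|(k,n)|\le2^j$, let $\Pi_0=S_0$ and $\Pi_j=S_j-S_{j-1}$, and let $Q_N$ be the projection onto $|n|>N$. We put $\ov f=\int_0^1f\,dz$ and $\wt f=f-\ov f$. The operator $\pp_z^{-1}$ has symbol $(2\pi in)^{-1}$ for $n\ne0$ and $0$ for $n=0$.

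Unless we say otherwise, the constants $c,C$ and those implied by $\lesssim$ may depend on $\nu,\kappa,\ee_1,\ee_2$ and on Sobolev exponents, but not on $f_0$.

For functions of $(x,z)$, let $[f]_x^2=\|f\|^2+\|f_x\|^2$ and $[f]_z^2=\|f\|^2+\|f_z\|^2$. The first inequality below is the one used in \cite{CLT}; see also \cite{CW}.

\begin{lemma}
For functions on $\TT^2$, with absolute constants,
\begin{align}
\|gh\|&\lesssim\|g\|^{1/2}[g]_z^{1/2}\,\|h\|^{1/2}[h]_x^{1/2},\label{A1}\\
\|gh\|&\lesssim\|g\|^{3/4}[g]_z^{1/4}\,\|h\|^{1/4}[h]_z^{1/4}[h]_x^{1/2}.\label{A2}
\end{align}
If $\ov u$ is constant and $w=-\pp_z^{-1}u_x$, then
\begin{equation}\label{A3}
\|u_x\|_{L^3}^3\lesssim\|u_z\|^{1/2}\|u_x\|^{1/2}\|w_x\|\,\|u_{xz}\|.
\end{equation}
\end{lemma}

\begin{proof}
The Gagliardo--Nirenberg inequalities in $z$, and H\"older's inequality in $x$, give
\[
\|g\|_{L^2_xL^\infty_z}\lesssim\|g\|^{1/2}[g]_z^{1/2},\qquad
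\|g\|_{L^2_xL^4_z}\lesssim\|g\|^{3/4}[g]_z^{1/4}.
\]
The embedding $W^{1,1}(\TT)\subset L^\infty(\TT)$, applied to $\int h^2dz$ and $\int h^4dz$, gives
\[
\|h\|^2_{L^\infty_xL^2_z}\lesssim\|h\|[h]_x,\qquad
\|h\|^4_{L^\infty_xL^4_z}\lesssim\|h\|_{L^6}^3[h]_x .
\]
Moreover $\|h\|_{L^6}^6\lesssim\int\|h\|_{L^2_z}^4\|h\|_{H^1_z}^2dx\lesssim\|h\|^2[h]_x^2[h]_z^2$. Now \eqref{A1} and \eqref{A2} follow from H\"older's inequality.

The function $u_x$ has no modes with $kn=0$. Using $H^{1/6}(\TT)\subset L^3(\TT)$ in each variable and Minkowski's inequality, we get $\|u_x\|_{L^3}\lesssim\||k|^{7/6}|n|^{1/6}\hat u\|_{\ell^2}$. Since
\[
|k|^{7/6}|n|^{1/6}=|n|^{1/6}\,|k|^{1/6}\,|k^2/n|^{1/3}\,|kn|^{1/3},
\]
H\"older's inequality yields \eqref{A3}.
\end{proof}

We also use two classical facts; see \cite{KP} and \cite[Chapters 13 and 17]{Ta}.

\begin{proposition}\label{P-known}
(i) If $U$ is a divergence-free field on $\TT^d$ and $r\ge\sigma>1+\frac d2$, then
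\begin{equation}\label{KP}
|(U\cdot\nabla\theta,\theta)_r|\lesssim\big(\|U\|_\sigma\|\theta\|_r+\|U\|_r\|\theta\|_\sigma\big)\|\theta\|_r .
\end{equation}
(ii) For $\sigma>2$, every divergence-free datum in $H^\sigma(\TT^2)$ gives a solution of the incompressible Euler equations in $C([0,\infty);H^\sigma)$. It is unique in $C([0,\tau];H^\sigma)$ for every $\tau$.
\end{proposition}

\section{Local Well-posedness of System (\ref{E1})--(\ref{E4})}

\subsection{Reformulation of the problem}
Let $X^r$ be the space of $\Phi=(V,T)\in H^r$ with $V$ even in $z$, $T$ odd in $z$, and $\nabla_h\cdot\ov V=0$. For the reduced model we also require independence of $y$. Equations \eqref{E2} and \eqref{E3} give
\[
w=-\pp_z^{-1}\nabla_h\cdot V,\qquad \wt p=-\pp_z^{-1}(\ee_2w+T).
\]
The field $U=(V,w)$ is divergence free. Let $P$ leave $\wt V$ unchanged and act on $\ov V$ as the two-dimensional Leray projection. Eliminating $\ov p$, we obtain the equivalent system
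\begin{align}
&V_t+P(U\cdot\nabla V+f_0V^\perp)+\ee_1V-\nu V_{zz}-\nabla_h\pp_z^{-1}(\ee_2w+T)=0,\label{R1}\\
&T_t+U\cdot\nabla T-\kappa\Delta T=0.\label{R2}
\end{align}
In the reduced model, $U\cdot\nabla=u\pp_x+w\pp_z$ and $\ov u$ does not depend on $x$.

The mean $V_*(t)$ of $V$ over the torus solves $V_*'+\ee_1V_*+f_0V_*^\perp=0$. Subtracting $V_*$ from $V$ and translating the horizontal variables by $\int_0^tV_*$ produces another solution. We may therefore assume $V_*=0$ when convenient. In that case $\ov V^\perp$ is a gradient, so $PV^\perp=\wt V^\perp$, and in the reduced model $\ov u=0$.

\subsection{Strong solutions}
We use throughout the quantities
\[
Y=\|\Phi\|_\sigma^2,\qquad D=Y+\|w\|_\sigma^2+\chi\|\Phi_z\|_1^2,
\]
where $\chi=1$ in setting (I) and $\chi=0$ in setting (II). The letter $\theta$ stands for any of $u,v,T$.

\begin{definition}
A strong solution on $[0,\tau]$ is a function $\Phi\in L^\infty(0,\tau;X^\sigma)\cap C([0,\tau];L^2)$ with $D\in L^1(0,\tau)$ that satisfies \eqref{R1}--\eqref{R2} in the sense of distributions. A solution is global if it is a strong solution on $[0,\tau]$ for every $\tau$.
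\end{definition}

\begin{theorem}\label{T-local}
In either setting, every $\Phi_0\in X^\sigma$ has a unique strong solution on a maximal interval $[0,\tau_*)$, and $\tau_*$ has a positive lower bound independent of $f_0$. For each $\tau<\tau_*$ the solution belongs to $C([0,\tau];X^\sigma)$, and it depends continuously in this space on the datum in $X^\sigma$.

Let $r=2$ in setting (I), and let $r\ge\sigma$ in setting (II). If $\Phi_0\in X^r$, then $\Phi\in L^\infty(0,\tau;X^r)$ and $w\in L^2(0,\tau;H^r)$ for every $\tau<\tau_*$.
\end{theorem}

\subsection{Galerkin approximation}
Insert $S_m$ in front of the two nonlinear terms in \eqref{R1}--\eqref{R2}, and take the datum $S_m\Phi_0$. This is a system of ordinary differential equations in $S_mX^\sigma$. We call its solutions Galerkin solutions and omit the index $m$, on which no constant will depend.

Let $\rho>0$, and let $M$ be a Fourier multiplier whose symbol is real and even in each wave number. The Coriolis term does no work, and $\nabla_h\cdot V=-w_z$. Hence Galerkin solutions satisfy
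\begin{multline}\label{energy}
\frac12\frac d{dt}\big(\|MV\|^2+\rho\|MT\|^2\big)+\ee_1\|MV\|^2+\nu\|MV_z\|^2+\ee_2\|Mw\|^2+\rho\kappa\|M\nabla T\|^2\\
=-(MT,Mw)-(M(U\cdot\nabla V),MV)-\rho\,(M(U\cdot\nabla T),MT).
\end{multline}
In this section $\rho=1$. For $M=1$ the last two terms vanish, so Galerkin solutions exist for all time.

\subsection{A priori estimates}
In setting (II), \eqref{KP} gives
\begin{equation}\label{cubII}
|(U\cdot\nabla\theta,\theta)_\sigma|\lesssim YD^{1/2}.
\end{equation}
In setting (I) we have $(U\cdot\nabla\theta,\theta)_1=J_1+J_2+J_3$, where
\begin{equation}\label{J}
\begin{gathered}
J_1=\int u_x\theta_x^2=2\int w\theta_x\theta_{xz},\qquad J_2=\int w_x\theta_z\theta_x,\\
J_3=(\pp_z(U\cdot\nabla\theta),\theta_z)=\int(u_z\theta_x-u_x\theta_z)\theta_z .
\end{gathered}
\end{equation}
Note that $[w]_z\lesssim\|u_x\|\le Y^{1/2}$. We apply \eqref{A2} with $g=\theta_x$, taking $h=w$ in $J_1$ and $h=\theta_z$ in $J_2$. In $J_3$ we apply \eqref{A1} with $g=\nabla\theta$ and $h=\theta_z$. This gives
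\[
|J_1|\lesssim Y^{5/8}D^{7/8},\qquad
|J_2|\lesssim Y^{1/2}[\theta_z]_z^{1/4}D^{7/8},\qquad
|J_3|\lesssim YD^{1/2}.
\]
Since $Y\le D$, it follows that
\begin{equation}\label{cubI}
|(U\cdot\nabla\theta,\theta)_1|\lesssim\big(Y^{5/8}+Y^{1/2}\|\Phi_{zz}\|^{1/4}\big)D^{7/8}.
\end{equation}
In both settings we also have
\begin{equation}\label{NL2}
\|U\cdot\nabla\theta\|\lesssim Y^{1/2}D^{1/2}.
\end{equation}
In (II) this is the Sobolev embedding. In (I) it is \eqref{A1} with $(g,h)=(\theta_x,u)$ and $(g,h)=(w,\theta_z)$.

The last term of \eqref{cubI} contains the dissipation to the full power, so it cannot simply be absorbed when $Y$ is large. We show instead that $\int\|\Phi_{zz}\|^2dt$ is small on a short interval.

\begin{lemma}\label{L-short}
For every $R\ge1$ there is $\eta=\eta(R)>0$, and for every $N\ge1$ there is $\tau=\tau(R,N)>0$, such that all Galerkin solutions with data in
\[
B(R,N)=\{a\in X^\sigma:\ \|a\|_\sigma^2\le R,\ \|Q_Na\|_\sigma\le\eta(R)\}
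\]
satisfy $\sup_{[0,\tau]}Y+\int_0^\tau D\le CR$. Neither $\eta$ nor $\tau$ depends on $f_0$.
\end{lemma}

\begin{proof}
In setting (II), \eqref{energy} with $M=\Lambda^\sigma$ and \eqref{cubII} give $Y'+cD\le C(Y+Y^2)$, and any $\eta$ will do.

In setting (I), \eqref{energy} with $M=\Lambda$, \eqref{cubI} and Young's inequality give
\begin{equation}\label{Yineq}
Y'+cD\le C\big(Y+Y^5+Y^4\|\Phi_{zz}\|^2\big).
\end{equation}
Next take $M=|\pp_z|$. The only nonlinear terms are of type $J_3$, so
\[
\frac d{dt}\|\Phi_z\|^2+c\|\Phi_{zz}\|^2\le C\big(Y+YD^{1/2}\big).
\]
Finally take $M=(1-Q_N)|\pp_z|$. The dissipative terms in \eqref{energy} and $(MT,Mw)$ are $O(N^2Y)$, so \eqref{NL2} gives
\[
\Big|\frac d{dt}\|(1-Q_N)\Phi_z\|^2\Big|\le CN^2\big(Y+YD^{1/2}\big).
\]
Subtracting and integrating, we obtain
\[
\|Q_N\Phi_z(t)\|^2+c\int_0^t\|\Phi_{zz}\|^2\le\eta^2+CN^2\int_0^t\big(Y+YD^{1/2}\big).
\]
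Suppose that $t\le1$ and that $Y(t')+c\int_0^{t'}D\le2R$ for all $t'\le t$, with $c$ as in \eqref{Yineq}. Then $\int_0^t\|\Phi_{zz}\|^2\le C_R(\eta^2+N^2\sqrt t)$, and \eqref{Yineq} yields
\[
Y(t)+c\int_0^tD\le R+C_R'(\eta^2+N^2\sqrt t).
\]
Choose $\eta$, and then $\tau$, so that the right side is at most $\frac32R$ for $t\le\tau$. A continuity argument finishes the proof.
\end{proof}

The next estimate serves both for derivatives of a solution and for differences of solutions.

\begin{lemma}\label{L-lin}
Let $U'=(V',w')$, where $V'=(u',v')$, $\nabla_h\cdot\ov{V'}=0$ and $w'=-\pp_z^{-1}\nabla_h\cdot V'$. For every scalar function $\varphi$ and every $\gamma>0$,
\[
|(U'\cdot\nabla\theta,\varphi)|\le\gamma\big(\|w'\|^2+\chi\|\varphi_z\|^2\big)+C_\gamma(1+Y)(1+D)\big(\|V'\|^2+\|\varphi\|^2\big).
\]
\end{lemma}

\begin{proof}
In setting (II), use $\|\nabla\theta\|_{L^\infty}\lesssim Y^{1/2}$. In setting (I), let $e=\|V'\|^2+\|\varphi\|^2$ and $d=e+\|w'\|^2+\|\varphi_z\|^2$. Write $u'=\ov{u'}+\psi_z$ with $\psi=\pp_z^{-1}u'$. Then $\ov{u'}$ is a constant, $\|\psi\|\le\|u'\|$ and $\psi_x=-w'$. Integration by parts gives
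\[
(U'\cdot\nabla\theta,\varphi)=\ov{u'}\int\theta_x\varphi-\int\theta_{xz}\,\varphi\psi-\int\varphi_z\,\theta_x\psi+\int w'\,\varphi\theta_z .
\]
In each of the last three integrals we apply \eqref{A1} to the last two factors, in the order written. The total is bounded by a constant times
\[
Y^{1/2}e+D^{1/2}e^{1/2}d^{1/2}+(YD)^{1/4}e^{1/4}d^{3/4}.
\]
Young's inequality concludes the proof.
\end{proof}

\begin{lemma}\label{L-tame}
For $r$ as in Theorem \ref{T-local}, Galerkin solutions satisfy
\[
\frac d{dt}\|\Phi\|_r^2+\ee_2\|w\|_r^2\le C(1+Y)(1+D)\|\Phi\|_r^2 .
\]
\end{lemma}

\begin{proof}
We use \eqref{energy} with $M=\Lambda^r$. In setting (II), \eqref{KP} bounds the nonlinear terms by $CD^{1/2}\|\Phi\|_r^2+CY^{1/2}\|w\|_r\|\Phi\|_r$, which suffices.

In setting (I) we expand $(\pp^\alpha(U\cdot\nabla\theta),\pp^\alpha\theta)$, $|\alpha|\le2$, by the Leibniz rule. The term with no derivative on $U$ vanishes. The term $(\pp^\alpha U\cdot\nabla\theta,\pp^\alpha\theta)$ is covered by Lemma \ref{L-lin}. What remains has the form $(\pp U\cdot\nabla\pp'\theta,\pp\pp'\theta)$ with $\pp,\pp'\in\{\pp_x,\pp_z\}$. Let $D_2=\|\Phi\|_2^2+\|\Phi_z\|_2^2$. By \eqref{A1}, one of the resulting integrals satisfies
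\[
\Big|\int u_x\theta_{xx}^2\Big|=2\Big|\int w\theta_{xx}\theta_{xxz}\Big|\lesssim(YD)^{1/4}\|\Phi\|_2^{1/2}D_2^{3/4}.
\]
Each of the others contains a component of $\nabla\theta_z$. Again by \eqref{A1}, it is bounded by
\[
\int(|\nabla u|+|\nabla w|)\,|\nabla^2\theta|\,|\nabla\theta_z|\lesssim D^{1/2}\|\Phi\|_2D_2^{1/2}.
\]
Young's inequality and the dissipation in \eqref{energy} give the claim.
\end{proof}

\subsection{Uniqueness, existence and continuous dependence}
By \eqref{NL2}, a strong solution lies in $L^2(0,\tau;H^1)$ and its time derivative lies in $L^2(0,\tau;H^{-1})$. So the $L^2$ energy identity holds for the difference $\Phi'=\Phi^\sharp-\Phi$ of two strong solutions. The nonlinear terms that survive in it are $(U'\cdot\nabla\theta,\theta')$. Lemma \ref{L-lin} and Gronwall's inequality give
\begin{equation}\label{Lip}
\|\Phi'(t)\|^2\le\|\Phi'(0)\|^2\exp\Big(C\int_0^t(1+Y)(1+D)\Big).
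\end{equation}
In particular, strong solutions are unique.

To obtain continuity in $X^\sigma$ we use the frequency envelope form of the Bona--Smith argument; see \cite{BS,ABITZ}.

\begin{proposition}\label{P-wp}
Let $B\subset X^\sigma$ satisfy $S_jB\subset B$ for all $j$. Suppose that all Galerkin solutions with data in $B$ obey $\sup_{[0,\tau]}Y+\int_0^\tau D\le K$. Then every $a\in B$ has a strong solution $\Phi[a]\in C([0,\tau];X^\sigma)$, and $a\mapsto\Phi[a]$ is continuous from $B$ into this space. There is a constant $K'$, depending on $K$ and $\tau$ but not on $f_0$, such that
\begin{gather}
\sup_{[0,\tau]}\|\Phi[a]\|_r^2+\int_0^\tau\|w\|_r^2\le K'\|a\|_r^2\qquad\text{for }a\in B\cap X^r,\label{tame}\\
\sup_{[0,\tau]}2^{j\sigma}\|\Pi_j\Phi[a]\|\le K'\sum_{l\ge0}2^{-|j-l|}\,2^{l\sigma}\|\Pi_la\|\qquad\text{for }a\in B.\label{env}
\end{gather}
\end{proposition}

\begin{proof}
For fixed $f_0$, the time derivatives of the Galerkin solutions are bounded in $L^2(0,\tau;H^{-1})$. By the Aubin--Lions lemma \cite[Corollary 4]{Si}, a subsequence converges in $C([0,\tau];L^2)$, and we may assume that $w$ converges weakly in $L^2(0,\tau;H^\sigma)$. This allows us to pass to the limit in $U\cdot\nabla\theta=\nabla\cdot(U\theta)$. The limit is a strong solution with $\sup Y\le K$ and $\int D\le K$. Lemma \ref{L-tame} and lower semicontinuity give \eqref{tame}.

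Write $\Phi[a]=(\Phi[a]-\Phi[S_ja])+\Phi[S_ja]$. Apply \eqref{Lip} to the first part, and \eqref{tame} with $r=\sigma+1$ to the second. We get
\[
2^{j\sigma}\|\Pi_j\Phi[a]\|\le C_{K,\tau}\big(2^{j\sigma}\|(1-S_j)a\|+2^{-j}\|S_ja\|_{\sigma+1}\big),
\]
which implies \eqref{env} because $\sigma\ge1$. Convolution with $2^{-|j|}$ is bounded on $\ell^2$. Hence
\begin{equation}\label{tails}
\sup_{[0,\tau]}\|(1-S_j)\Phi[a]\|_\sigma\to0\qquad\text{as }j\to\infty,
\end{equation}
uniformly over any family of data for which the sequences $(2^{l\sigma}\|\Pi_la\|)_l$ form a relatively compact subset of $\ell^2$. This upgrades the continuity in $t$ and in $a$ from $L^2$ to $X^\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-local}]
By Lemma \ref{L-short}, Proposition \ref{P-wp} applies to every $B(R,N)$. Each compact subset of $X^\sigma$ has a neighborhood contained in one of these sets. For the set $\{\Phi_0\}$ this gives local existence, for a time independent of $f_0$. Uniqueness then gives a maximal solution in $C([0,\tau_*);X^\sigma)$.

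No strong solution extends beyond a finite $\tau_*$. In setting (II) this holds because the local existence time depends only on $Y$. In setting (I), such a solution would have $\Phi_z\in L^2(0,\tau_*;H^1)$ and $\Phi_t\in L^2(0,\tau_*;L^2)$, by \eqref{NL2} and parabolic regularity for $T$. Hence $\Phi_z\in C([0,\tau_*];L^2)$, so $\|Q_N\Phi_z(t)\|\to0$ uniformly in $t$. The proof of Lemma \ref{L-short} uses only $\|a\|_1^2\le R$ and $\|Q_Na_z\|\le\eta$. So we could restart from every $t<\tau_*$ for a fixed length of time, contradicting maximality.

For $\tau<\tau_*$ the set $\Phi([0,\tau])$ is compact, so it has a neighborhood inside some $B(R,N)$. Cover $[0,\tau]$ by finitely many intervals of length $\tau(R,N)$ and apply Proposition \ref{P-wp} on each. This proves the remaining assertions.
\end{proof}

\begin{remark}
The solutions of \cite{CLT} are strong solutions in setting (I), and they lie in $H^2$ at almost every positive time. By Theorem \ref{T-local} they then stay bounded in $H^2$ up to any $\tau<\tau_*$. The $H^2$ norm controls the existence time in \cite{CLT}. So, for the data considered there, the global solutions constructed below are also global in the class of \cite{CLT}.
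\end{remark}

\section{Global Well-posedness with Strong Friction or Viscosity}

In this section we work in setting (I). Define
\[
E=\|V_0\|^2+\frac{\|T_0\|^2}{\kappa\ee_2},\qquad
G=\frac{f_0^2E}{\nu}+\frac{\|T_0\|^2}{\kappa},\qquad
Z=\|\pp_zu_0\|^2+\frac{|f_0|E}{\nu}+\frac{\|T_0\|^2}{\kappa\ee_2}.
\]

\begin{theorem}\label{T-global}
There is an absolute constant $c_0>0$ such that the solution with datum $\Phi_0\in X^1$ is global if either
\begin{equation}\label{C1}
Z\Big(Z+\|\pp_xu_0\|^2+\frac G{\ee_2}\Big)\le c_0\,\nu^2\ee_2^2,
\end{equation}
or
\begin{equation}\label{C2}
\sum_{k}\sum_{n\ne0}|\hat u_0(k,n)|+\Big(\frac G\nu+\frac G{\sqrt{\nu\ee_2}}\Big)^{1/2}\le c_0\sqrt{\nu\ee_2}.
\end{equation}
In particular, for every $\Phi_0\in X^1$ the solution is global if $\ee_2$ is large enough, or if $\nu$ is large enough, the other parameters being fixed.
\end{theorem}

Condition \eqref{C1} is an analogue of Leray's smallness condition on the product of energy and enstrophy. Condition \eqref{C2} contains no derivative of the data. Its use of summable Fourier coefficients is in the spirit of Lei and Lin \cite{LL}.

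\begin{proof}
Subtracting the mean and applying $S_j$ preserve both conditions. So we may assume $V_*=0$. By Proposition \ref{P-wp}, with $B$ consisting of $\Phi_0$ and its truncations, it suffices to bound the Galerkin solutions on every finite interval. The constants in Steps 1--3 are absolute.

\emph{Step 1. Estimates valid for all data.} Since $T$ is odd in $z$, we have $\|T\|\le\|\nabla T\|$. The $L^2$ identities for $T$ and $V$ give
\begin{equation}\label{basic}
\|T\|^2+2\kappa\int_0^t\|\nabla T\|^2\le\|T_0\|^2,\qquad
\|V\|^2+2\nu\int_0^t\|V_z\|^2\le E.
\end{equation}
We have $\ov u=0$, and on the retained modes with $n\ne0$,
\begin{equation}\label{ueq}
u_t+uu_x+wu_z+\ee_1u-\nu u_{zz}+\ee_2\pp_x^2\pp_z^{-2}u=F:=f_0\wt v+\pp_z^{-1}T_x .
\end{equation}
By \eqref{basic}, $\int_0^\infty\|F_z\|^2\le G$. Test \eqref{ueq} with $-u_{zz}$. The nonlinear term is $J_3$ with $\theta=u$, which vanishes, and $(T_x,u_z)=(T_z,u_x)$. Therefore
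\[
\frac d{dt}\|u_z\|^2+2\nu\|u_{zz}\|^2+2\ee_2\|u_x\|^2\le|f_0|\|V_z\|^2+2\|T_z\|\|u_x\|,
\]
and \eqref{basic} yields
\begin{equation}\label{uz}
\|u_z\|^2+2\nu\int_0^t\|u_{zz}\|^2\le Z.
\end{equation}
Next test \eqref{ueq} with $-u_{xx}$. Since $(F_x,u_x)=-(F_z,w_x)$,
\begin{equation}\label{ux}
\frac12\frac d{dt}\|u_x\|^2+\nu\|u_{xz}\|^2+\ee_2\|w_x\|^2\le\|F_z\|\|w_x\|+|J_1|+|J_2|,
\end{equation}
where $\theta=u$ in \eqref{J}. We will show that each condition gives a bound, uniform in $m$, on
\begin{equation}\label{goal}
\sup_{t\ge0}\|u_x\|^2+\int_0^\infty\big(\|u_{xz}\|^2+\|w_x\|^2\big).
\end{equation}

\emph{Step 2. Condition \eqref{C1}.} We have $\|u_x\|\le\|u_{xz}\|$, so $\|u_x\|[u_z]_x\lesssim\|\nabla u\|\|u_{xz}\|$. Use \eqref{A3} for $J_1$, and \eqref{A1} with $(g,h)=(u_x,u_z)$ for $J_2$. This gives
\[
|J_1|+|J_2|\le C_1\big(\|u_z\|\|\nabla u\|\big)^{1/2}\|w_x\|\|u_{xz}\|.
\]
As long as $C_1^4\|u_z\|^2\|\nabla u\|^2\le\nu^2\ee_2^2$, this is at most half of the dissipation in \eqref{ux}. During that time,
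\[
\|u_x\|^2+\int_0^t\Big(\nu\|u_{xz}\|^2+\frac{\ee_2}2\|w_x\|^2\Big)\le\|\pp_xu_0\|^2+\frac{2G}{\ee_2}.
\]
Together with \eqref{uz} and \eqref{C1}, this gives $\|u_z\|^2\|\nabla u\|^2\le2c_0\nu^2\ee_2^2$. If $c_0\le1/(4C_1^4)$, a continuity argument shows that these estimates hold for all time.

\emph{Step 3. Condition \eqref{C2}.} For $n\ne0$ let
\begin{equation}\label{lambda}
\lambda(k,n)=4\pi^2\nu n^2+\ee_2\frac{k^2}{n^2}\ge4\pi\sqrt{\nu\ee_2}\,|k|,
\end{equation}
and set
\[
\mathcal A(t)=\sum_{k}\sum_{n\ne0}\Big(\|\hat u(k,n)\|_{L^\infty(0,t)}+\lambda^{1/2}\|\hat u(k,n)\|_{L^2(0,t)}\Big).
\]
By Young's convolution inequality, a solution of $g'+(\lambda+\ee_1)g=g_1+g_2$ on $(0,t)$ satisfies
\[
\|g\|_{L^\infty}+\lambda^{1/2}\|g\|_{L^2}\le2\big(|g(0)|+\|g_1\|_{L^1}+\lambda^{-1/2}\|g_2\|_{L^2}\big).
\]
We apply this to each mode of \eqref{ueq}, with $g_1=-\widehat{wu_z}$ and $g_2=\hat F-\pi ik\,\widehat{u^2}$, and sum. There are three contributions.

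First, $|\hat w|\le(\lambda/\ee_2)^{1/2}|\hat u|$ and $|\widehat{u_z}|\le(\lambda/\nu)^{1/2}|\hat u|$. So $wu_z$ contributes at most $C\mathcal A^2/\sqrt{\nu\ee_2}$.

Second, if $(k,n)=(k',n')+(k'',n'')$ and $nn'n''\ne0$, then \eqref{lambda} gives
\[
\frac{|k|}{\lambda(k,n)^{1/2}}\le\frac{|k'|^{1/2}+|k''|^{1/2}}{(\nu\ee_2)^{1/4}}
\le\frac{\lambda(k',n')^{1/2}+\lambda(k'',n'')^{1/2}}{\sqrt{\nu\ee_2}}.
\]
So $u^2$ also contributes at most $C\mathcal A^2/\sqrt{\nu\ee_2}$.

Third, by the Cauchy--Schwarz inequality, $F$ contributes at most
\[
CG^{1/2}\Big(\sum_k\sum_{n\ne0}\frac1{\nu n^4+\ee_2k^2}\Big)^{1/2}\le CG^{1/2}\Big(\frac1\nu+\frac1{\sqrt{\nu\ee_2}}\Big)^{1/2}.
\]
Hence $\mathcal A\le Cc_0\sqrt{\nu\ee_2}+C\mathcal A^2/\sqrt{\nu\ee_2}$, and $\mathcal A(0)\le c_0\sqrt{\nu\ee_2}$. If $c_0$ is small, continuity gives $\mathcal A\le\sqrt{\nu\ee_2}$ for all time. Thus $w$ and $u_z$ are bounded in $L^2(0,\infty;L^\infty)$. Since
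\[
|J_1|+|J_2|\le2\|w\|_{L^\infty}\|u_x\|\|u_{xz}\|+\|u_z\|_{L^\infty}\|u_x\|\|w_x\|,
\]
Gronwall's inequality in \eqref{ux} bounds \eqref{goal}.

\emph{Step 4. The unknowns $v$ and $T$.} For $\theta\in\{v,T\}$ let $Y_\theta=\|\theta\|_1^2$ and $D_\theta=Y_\theta+\|\theta_z\|_1^2$. By \eqref{A1},
\[
|J_1|\lesssim\|w\|^{1/2}[w]_x^{1/2}Y_\theta^{1/4}D_\theta^{3/4},\qquad
|J_2|+|J_3|\lesssim\big(\|w_x\|+\|\nabla u\|\big)Y_\theta^{1/2}D_\theta^{1/2}.
\]
Testing the equation for $\theta$ with $\Lambda^2\theta$, we obtain
\[
Y_\theta'+cD_\theta\le C\big(1+\|w\|^2[w]_x^2+\|w_x\|^2+\|\nabla u\|^2\big)Y_\theta+f_0^2\|u\|_1^2 .
\]
Since $\|w\|\le\|u_x\|$, the previous steps bound the coefficient and the source in $L^1(0,\tau)$ for every $\tau$. So $\sup_{[0,\tau]}Y+\int_0^\tau D$ is bounded uniformly in $m$.
\end{proof}

\section{Global Well-posedness with Fast Rotation}

\begin{theorem}\label{T-rot}
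Consider setting (I) or (II), and assume that $\ee_1>0$ and $\kappa>0$. For every compact set $\mathcal K\subset X^\sigma$ there is $f_*$ such that, if $|f_0|\ge f_*$ and $\Phi_0\in\mathcal K$, the solution is global and decays exponentially in $X^\sigma$. In setting (II), the threshold for global existence can be chosen uniformly on bounded subsets of $X^\sigma$.
\end{theorem}

The proof uses the filtering method of Schochet \cite{Sc} and Babin, Mahalov and Nicolaenko \cite{BMN}. It proceeds by compactness and gives no explicit value of $f_*$. Throughout this section $\ee_1,\kappa>0$. Since $V_*$ decays exponentially, we may assume $V_*=0$.

\subsection{Small data}

\begin{lemma}\label{L-small}
There is $\delta_0>0$, independent of $f_0$, such that every solution with $\|\Phi_0\|_\sigma\le\delta_0$ is global and decays exponentially in $X^\sigma$.
\end{lemma}

\begin{proof}
Take $M=\Lambda^\sigma$ and $\rho=1/(\kappa\ee_2)$ in \eqref{energy}. We have
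\[
|(T,w)_\sigma|\le\frac{\ee_2}2\|w\|_\sigma^2+\frac{\rho\kappa}2\|\nabla T\|_\sigma^2 .
\]
By \eqref{cubII} or \eqref{cubI}, the nonlinear terms are $O(Y^{1/2}D)$. So $Y_\rho=\|V\|_\sigma^2+\rho\|T\|_\sigma^2$, which is comparable to $Y$, satisfies $Y_\rho'+cD\le CY^{1/2}D$. For small data it follows that $Y_\rho'+\frac c2D\le0$ for all time. Since $D\ge Y$, the Galerkin solutions decay exponentially, uniformly in $m$. Now apply Proposition \ref{P-wp}.
\end{proof}

\subsection{The limit system}
Let $\mathcal R_\vartheta V=V\cos\vartheta+V^\perp\sin\vartheta$, and define
\[
W=\mathcal R_{f_0t}\wt V,\qquad\Psi=(\ov V+W,\,T).
\]
The map $\Phi\mapsto\Psi$ is an isometry of $X^\sigma$ that commutes with $\Pi_j$ and $Q_N$. Because $PV^\perp=\wt V^\perp$, it removes the Coriolis term. The system becomes
\begin{equation}\label{filtered}
\Psi_t=\sum_{|l|\le3}e^{ilf_0t}\mathcal F_l(\Psi),
\end{equation}
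where the $\mathcal F_l$ do not depend on $f_0$. Each is the sum of a bounded linear map and a bounded quadratic map from $X^\sigma$ to $H^{-2}$. In setting (I) this uses $U\cdot\nabla\theta\in L^1(\TT^2)\subset H^{-2}(\TT^2)$.

We claim that the averaged system $\Psi_t=\mathcal F_0(\Psi)$ is
\begin{align}
&\ov V_t+P(\ov V\cdot\nabla_h\ov V)+\ee_1\ov V=0,\label{L1}\\
&W_t+\ov V\cdot\nabla_hW+\tfrac12\zeta W^\perp+\ee_1W-\nu W_{zz}+\tfrac{\ee_2}2\Delta_h\pp_z^{-2}W=0,\label{L2}\\
&T_t+\ov V\cdot\nabla_hT-\kappa\Delta T=0,\label{L3}
\end{align}
where $\zeta=\ov v_x-\ov u_y$. To see this, put $\wt V=\mathcal R_{-\vartheta}W$ and average over $\vartheta\in[0,2\pi]$.

The vertical mean of $U\cdot\nabla V$ is $\ov V\cdot\nabla_h\ov V+\nabla_h\cdot\ov{\wt V\otimes\wt V}$. The average of $\wt V\otimes\wt V$ is $\frac12|W|^2\,\mathrm{Id}$. Its divergence is a gradient, which $P$ removes. This gives \eqref{L1}.

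The terms $\wt V\cdot\nabla_hT+wT_z$, $\mathcal R_\vartheta(\wt V\cdot\nabla_h\wt V+w\wt V_z)$ and $\mathcal R_\vartheta\nabla_h\pp_z^{-1}T$ change sign under $\vartheta\mapsto\vartheta+\pi$, so they have average zero. Finally, for a $2\times2$ matrix $L$, the average of $\mathcal R_\vartheta L\mathcal R_{-\vartheta}$ is $\frac12(\operatorname{tr}L)\,\mathrm{Id}+\frac12(L-L^{\mathsf T})$. For $\wt V\cdot\nabla_h\ov V$ this gives $\frac12\zeta W^\perp$. For the friction term $\ee_2\pp_z^{-2}\nabla_h\nabla_h\cdot\wt V$ it gives the last term of \eqref{L2}. The claim follows.

Without friction and temperature, this is the limit system of \cite{GILT,LLT}. The new term in \eqref{L2} is a horizontal diffusion acting on both components of each vertical mode. It compensates for the derivative lost in $\zeta W^\perp$.

\begin{lemma}\label{L-limit}
Let $a\in X^\sigma$ have mean zero, and let $\gamma=\min(\ee_1,4\pi^2\kappa)$. There is $K\ge\max(1,\|a\|_\sigma)$ such that, for all $\tau$ and all $N\ge1$, every solution $\Psi\in C([0,\tau];X^\sigma)$ of \eqref{L1}--\eqref{L3} with $\Psi(0)=a$ satisfies
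\[
\|\Psi(t)\|_\sigma\le Ke^{-\gamma t},\qquad\|Q_N\Psi(t)\|_\sigma\le K\|Q_Na\|_\sigma .
\]
\end{lemma}

\begin{proof}
In the reduced model, $\ov V=(0,\ov v(x,t))$. So $\ov V\cdot\nabla_h$ vanishes on all unknowns, and $\ov V(t)=e^{-\ee_1t}\ov V(0)$. For the full system, a change of time in \eqref{L1} gives
\[
\ov V(t)=e^{-\ee_1t}\,V^{\rm E}\Big(\frac{1-e^{-\ee_1t}}{\ee_1}\Big),
\]
where $V^{\rm E}$ is the Euler solution with datum $\ov V(0)$. By Proposition \ref{P-known}(ii), $V^{\rm E}$ is bounded in $H^\sigma$ on $[0,1/\ee_1]$. In all cases, therefore,
\begin{equation}\label{h}
h(t):=\|\ov V(t)\|_\sigma\le C_ae^{-\ee_1t}.
\end{equation}

The coefficients of \eqref{L2} and \eqref{L3} do not depend on $z$, so the vertical modes decouple. For $n\ge1$, the coefficient $g$ of $\cos2\pi nz$ in $W$ solves
\[
g_t+\ov V\cdot\nabla_hg+\tfrac12\zeta g^\perp+(\ee_1+4\pi^2\nu n^2)g-\mu_n\Delta_hg=0,\qquad\mu_n=\frac{\ee_2}{8\pi^2n^2}.
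\]
Norms of $g$ are taken in the horizontal variables. The two products lie in $C([0,\tau];H^{\sigma-1})$. Parabolic regularity thus gives $g\in L^2(0,\tau;H^{\sigma+1})$, which justifies the following estimates.

In $L^2$ we have $\frac d{dt}\|g\|^2+2\ee_1\|g\|^2\le0$. In $H^\sigma$ we use \eqref{KP} for the transport term, which is absent in setting (I), together with
\[
|(\zeta g^\perp,g)_\sigma|\le\|\zeta g\|_{\sigma-1}\big(\|g\|_\sigma+\|\nabla_hg\|_\sigma\big),\qquad
\|\zeta g\|_{\sigma-1}\lesssim h\|g\|_\sigma .
\]
Absorbing $\|\nabla_hg\|_\sigma$ into the diffusion, we get
\[
\frac12\frac d{dt}\|g\|_\sigma^2+(\ee_1+4\pi^2\nu n^2)\|g\|_\sigma^2\le Ch\|g\|_\sigma^2+Cn^2\|\zeta g\|_{\sigma-1}^2 .
\]
Let $e_n=\|g\|_\sigma^2+n^{2\sigma}\|g\|^2$. In setting (II), $H^{\sigma-1}(\TT^2)$ is an algebra, so by interpolation the last term is at most
\[
Ch^2n^2\|g\|_{\sigma-1}^2\le Ch^2e_n .
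\]
In setting (I), $\|\zeta g\|^2\lesssim h^2\|g\|\|g\|_1$, so the last term is at most
\[
4\pi^2\nu n^2\|g\|_1^2+Ch^4n^2\|g\|^2 .
\]
In both settings, with $C$ independent of $n$,
\[
e_n'+2\gamma e_n\le C(h+h^4)e_n .
\]
The coefficient of $\sin2\pi nz$ in $T$ satisfies the same inequality. Indeed, its equation has no term with $\zeta$, has horizontal diffusivity $\kappa$, and has damping rate $4\pi^2\kappa n^2\ge\gamma$. By \eqref{h}, $e_n(t)\le C_ae^{-2\gamma t}e_n(0)$. Summing over $n\ge1$, or over $n>N$, proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{T-rot}}
Suppose the first assertion is false. Then there are data $a_\ell\in\mathcal K$ and Coriolis parameters $f_\ell$, with $|f_\ell|\to\infty$, whose solutions $\Phi_\ell$ violate the conclusion. We may assume that $a_\ell\to a$ in $X^\sigma$. Let $\Psi_\ell$ be the filtered solutions, and take $K$ from Lemma \ref{L-limit}. Set $R=(K+1)^2$, choose $N$ with $K\|Q_Na\|_\sigma\le\eta(R)/2$, and let $\tau=\tau(R,N)$ be given by Lemma \ref{L-short}.

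We claim that for each integer $J\ge0$, along a subsequence, the $\Psi_\ell$ exist on $[0,J\tau]$ and converge in $C([0,J\tau];X^\sigma)$ to a solution $\Psi$ of \eqref{L1}--\eqref{L3} with datum $a$. This is clear for $J=0$. Assume it for some $J$. By Lemma \ref{L-limit},
\[
\|\Psi(J\tau)\|_\sigma\le K,\qquad\|Q_N\Psi(J\tau)\|_\sigma\le\eta(R)/2 .
\]
Hence $\Phi_\ell(J\tau)\in B(R,N)$ for large $\ell$. By Lemma \ref{L-short} and Proposition \ref{P-wp}, the $\Phi_\ell$ extend to $I=[J\tau,(J+1)\tau]$ with bounds independent of $\ell$.

The sequences $(2^{l\sigma}\|\Pi_l\Phi_\ell(J\tau)\|)_l=(2^{l\sigma}\|\Pi_l\Psi_\ell(J\tau)\|)_l$ converge in $\ell^2$. The constant in \eqref{env} does not depend on the Coriolis parameter. So \eqref{tails} holds for the $\Psi_\ell$ on $I$, uniformly in $\ell$. By \eqref{filtered}, the $\Psi_\ell$ are uniformly Lipschitz in time with values in $H^{-2}$. The Arzel\`a--Ascoli theorem now gives a subsequence that converges in $C(I;X^\sigma)$.

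Along this subsequence, $\mathcal F_l(\Psi_\ell)\to\mathcal F_l(\Psi)$ in $C(I;H^{-2})$. In the integrated form of \eqref{filtered}, the terms with $l\ne0$ tend to zero by the Riemann--Lebesgue lemma. So the limit solves $\Psi_t=\mathcal F_0(\Psi)$, and the claim holds for $J+1$.

Choose $J$ with $Ke^{-\gamma J\tau}<\delta_0$. Then $\|\Phi_\ell(J\tau)\|_\sigma<\delta_0$ for some $\ell$. By Lemma \ref{L-small}, this $\Phi_\ell$ is global and decays exponentially, which is a contradiction.

For the last assertion, choose $\sigma'<\sigma$ that is still admissible in setting (II). A bounded subset of $X^\sigma$ is relatively compact in $X^{\sigma'}$. So its solutions are global in $X^{\sigma'}$ above a common threshold. By the last part of Theorem \ref{T-local}, they are global strong solutions in $X^\sigma$. \qed

\section{Ill-posedness below $H^1$}

\begin{theorem}\label{T-ill}
Consider setting (I), with any $f_0\in\mathbb R$, and let $0<s<1$. There are trigonometric polynomials $\Phi_0^N\in X^1$ whose solutions are global and satisfy
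\[
\|\Phi_0^N\|_s\to0,\qquad\|v^N(N^{-2})\|_s\to\infty\qquad\text{as }N\to\infty .
\]
\end{theorem}

As in other proofs of norm inflation, such as \cite{BP}, we isolate the second Picard iterate. Here a vertical velocity that oscillates rapidly in $x$ acts on the vertical shear of $v$. It transfers its horizontal frequency to $v$, which has no horizontal dissipation.

\begin{proof}
In this proof constants may depend on $f_0$, but not on the large integer $N$. All estimates are for $0\le t\le N^{-2}$. Set
\[
\delta=\tfrac13\min(s,1-s),\qquad A=N^{1-s-\delta},\qquad b=N^{-\max(0,2s-1)-\delta}.
\]
Then $b\le1\le A$, $A/b\le N$ and $AbN^{2s-1}=N^\delta$. Take $T_0=0$ and
\[
\hat u_0=bN^{-2}\,\mathbf 1_{\{N^2\le|k|\le N^2+N,\ N\le|n|\le2N\}},\qquad
\hat v_0=AN^{-2}\,\mathbf 1_{\{|k|\le N,\ N\le|n|\le2N\}}.
\]
These functions are real and even in $z$, and they have zero vertical mean. Moreover,
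\[
\|u_0\|_s\lesssim bN^{2s-1}\le N^{-\delta},\qquad\|v_0\|_s\lesssim AN^{s-1}=N^{-\delta}.
\]
Since $\sum|\hat u_0|\lesssim b\to0$ and $E\lesssim A^2/N^2\to0$, condition \eqref{C2} holds for large $N$. So the solution is global, $T\equiv0$, and $\|V(t)\|\lesssim A/N$.

\emph{Step 1. The approximate solution.} With $\lambda$ as in \eqref{lambda}, define
\[
\hat u^{1}=e^{-(\lambda+\ee_1)t}\hat u_0,\qquad w^1=-\pp_z^{-1}u^1_x,\qquad
\hat v^{1}=e^{-(4\pi^2\nu n^2+\ee_1)t}\hat v_0 .
\]
Write $U^1\cdot\nabla=u^1\pp_x+w^1\pp_z$, and let $\phi$ solve
\[
\phi_t+\ee_1\phi-\nu\phi_{zz}=-U^1\cdot\nabla v^1,\qquad\phi(0)=0.
\]
Each of $u^1,w^1,v^1,\phi$ has $O(N^2)$ modes, all with $|k|\lesssim N^2$ and $|n|\lesssim N$. Their coefficients are $O(N^{-2})$ times $b$, $bN$, $A$ and $Ab$, respectively. Hence
\begin{equation}\label{sizes}
\|u^1\|_{L^\infty}\lesssim b,\quad\|w^1\|_{L^\infty}\lesssim bN,\quad
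\|v^1\|_{L^\infty}\lesssim A,\quad\|\phi\|_{L^\infty}\lesssim Ab .
\end{equation}
The corresponding $L^2$ bounds are smaller by a factor $N^{-1}$. A derivative in $x$ costs a factor $CN^2$, and a derivative in $z$ costs $CN$.

Let $\Gamma=\{N^2\le k\le N^2+N,\ \frac52N\le n\le\frac72N\}$. The coefficient of $U^1\cdot\nabla v^1$ at $(k,n)\in\Gamma$ is
\[
2\pi i\sum_{(k',n')+(k'',n'')=(k,n)}\Big(k''-\frac{k'n''}{n'}\Big)\,\hat u^1(k',n')\,\hat v^1(k'',n'').
\]
In every nonzero term, $k'$, $n'$ and $n''$ are positive, so the bracket is at most $N-N^2/2$. There are at least $N^2/2$ such terms. The coefficients of $u^1$ and $v^1$ are nonnegative, and all the decay rates involved are $O(N^2)$. Duhamel's formula therefore gives $|\hat\phi|\ge cAbN^{-2}$ on $\Gamma$ at time $N^{-2}$. Thus
\begin{equation}\label{lower}
\|\hat\phi(N^{-2})\|_{\ell^2(\Gamma)}\ge c\,Ab/N .
\end{equation}

\emph{Step 2. The error.} Let $u'=u-u^1$, $w'=w-w^1$ and $U'\cdot\nabla=u'\pp_x+w'\pp_z$. We have
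\[
U\cdot\nabla u=U\cdot\nabla u'+U'\cdot\nabla u^1+U^1\cdot\nabla u^1 .
\]
Test the equation for $u'$ with $u'$. By \eqref{ueq} and \eqref{sizes},
\[
\frac12\frac d{dt}\|u'\|^2+\ee_2\|w'\|^2\le CbN^2\|u'\|^2+CbN\|w'\|\|u'\|+C\Big(b^2N+\frac AN\Big)\|u'\|.
\]
Young's and Gronwall's inequalities on $[0,N^{-2}]$ give
\[
\sup_t\|u'\|+\Big(\int_0^{N^{-2}}\|w'\|^2\Big)^{1/2}\lesssim\varrho:=\frac{b^2}N+\frac A{N^3}.
\]
The remainder $q=v-v^1-\phi$ vanishes initially and solves
\[
q_t+U\cdot\nabla q+\ee_1q-\nu q_{zz}=-f_0u-U'\cdot\nabla(v^1+\phi)-U^1\cdot\nabla\phi .
\]
In $L^1(0,N^{-2};L^2)$, the three terms on the right are $O(A/N^3)$, $O(A\varrho)$ and $O(Ab^2/N)$. The $L^2$ energy estimate gives
\[
\|q(N^{-2})\|\lesssim A\varrho=\frac{Ab}N\Big(b+\frac A{bN^2}\Big)=o\Big(\frac{Ab}N\Big).
\]
On $\Gamma$ we have $\hat v^1=0$ and $k\ge N^2$. So \eqref{lower} yields, for large $N$,
\[
\|v(N^{-2})\|_s\ge cN^{2s}\,\frac{Ab}N=cN^\delta .\qedhere
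\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABITZ} T. Alazard, N. Burq, M. Ifrim, D. Tataru and C. Zuily, {\em Nonlinear interpolation and the flow map for quasilinear equations,} arXiv:2410.06909.

\bibitem{BMN} A. Babin, A. Mahalov and B. Nicolaenko, {\em Global regularity of 3D rotating Navier--Stokes equations for resonant domains,} Indiana Univ. Math. J. {\bf 48} (1999), 1133--1176.

\bibitem{BS} J. L. Bona and R. Smith, {\em The initial-value problem for the Korteweg--de Vries equation,} Philos. Trans. Roy. Soc. London Ser. A {\bf 278} (1975), 555--601.

\bibitem{BP} J. Bourgain and N. Pavlovi\'c, {\em Ill-posedness of the Navier--Stokes equations in a critical space in 3D,} J. Funct. Anal. {\bf 255} (2008), 2233--2247.

\bibitem{CINT} C. Cao, S. Ibrahim, K. Nakanishi and E. S. Titi, {\em Finite-time blowup for the inviscid primitive equations of oceanic and atmospheric dynamics,} Comm. Math. Phys. {\bf 337} (2015), 473--482.

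\bibitem{CLiT} C. Cao, J. Li and E. S. Titi, {\em Global well-posedness of the three-dimensional primitive equations with only horizontal viscosity and diffusion,} Comm. Pure Appl. Math. {\bf 69} (2016), 1492--1531.

\bibitem{CLT} C. Cao, Q. Lin and E. S. Titi, {\em On the well-posedness of reduced 3D primitive geostrophic adjustment model with weak dissipation,} J. Math. Fluid Mech. {\bf 22} (2020), no. 3; arXiv:1903.09937.

\bibitem{CT} C. Cao and E. S. Titi, {\em Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics,} Ann. of Math. {\bf 166} (2007), 245--267.

\bibitem{CW} C. Cao and J. Wu, {\em Global regularity for the two-dimensional anisotropic Boussinesq equations with vertical dissipation,} Arch. Ration. Mech. Anal. {\bf 208} (2013), 985--1004.

\bibitem{GILT} T.-E. Ghoul, S. Ibrahim, Q. Lin and E. S. Titi, {\em On the effect of rotation on the life-span of analytic solutions to the 3D inviscid primitive equations,} Arch. Ration. Mech. Anal. {\bf 243} (2022), 747--806.

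\bibitem{HN} D. Han-Kwan and T. Nguyen, {\em Ill-posedness of the hydrostatic Euler and singular Vlasov equations,} Arch. Ration. Mech. Anal. {\bf 221} (2016), 1317--1344.

\bibitem{ILT} S. Ibrahim, Q. Lin and E. S. Titi, {\em Finite-time blowup and ill-posedness in Sobolev spaces of the inviscid primitive equations with rotation,} J. Differential Equations {\bf 286} (2021), 557--577; arXiv:2009.04017.

\bibitem{KP} T. Kato and G. Ponce, {\em Commutator estimates and the Euler and Navier--Stokes equations,} Comm. Pure Appl. Math. {\bf 41} (1988), 891--907.

\bibitem{LL} Z. Lei and F. Lin, {\em Global mild solutions of Navier--Stokes equations,} Comm. Pure Appl. Math. {\bf 64} (2011), 1297--1304.

\bibitem{LLT} Q. Lin, X. Liu and E. S. Titi, {\em On the effect of fast rotation and vertical viscosity on the lifespan of the 3D primitive equations,} J. Math. Fluid Mech. {\bf 24} (2022); arXiv:2203.04922.

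\bibitem{LT} Q. Lin and C. Tan, {\em Global well-posedness for the 2D primitive equations with subcritical horizontal dissipation,} arXiv:2610.04840.

\bibitem{LTW} J.-L. Lions, R. Temam and S. Wang, {\em On the equations of the large-scale ocean,} Nonlinearity {\bf 5} (1992), 1007--1053.

\bibitem{Re} M. Renardy, {\em Ill-posedness of the hydrostatic Euler and Navier--Stokes equations,} Arch. Ration. Mech. Anal. {\bf 194} (2009), 877--886.

\bibitem{Sa} R. Salmon, {\em Lectures on Geophysical Fluid Dynamics,} Oxford University Press, 1998.

\bibitem{SV} R. Samelson and G. Vallis, {\em A simple friction and diffusion scheme for planetary geostrophic basin models,} J. Phys. Oceanogr. {\bf 27} (1997), 186--194.

\bibitem{Sc} S. Schochet, {\em Fast singular limits of hyperbolic PDEs,} J. Differential Equations {\bf 114} (1994), 476--512.

\bibitem{Si} J. Simon, {\em Compact sets in the space $L^p(0,T;B)$,} Ann. Mat. Pura Appl. {\bf 146} (1987), 65--96.

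\bibitem{Ta} M. E. Taylor, {\em Partial Differential Equations III: Nonlinear Equations,} 2nd ed., Springer, 2011.

\bibitem{Wo} T. K. Wong, {\em Blowup of solutions of the hydrostatic Euler equations,} Proc. Amer. Math. Soc. {\bf 143} (2015), 1119--1125.

\end{thebibliography}
\end{document}
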